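\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\sectop}{\sec_{\mathrm{top}}}
\newcommand{\secab}{\sec_{\mathrm{ab}}}

\title{Flat line bundles and sections of Kodaira fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

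\begin{abstract}
We give a short proof of Xu's theorem that the topological section map of a Kodaira fibration is injective when the monodromy has no invariants. The proof takes place on the total space, and its only Hodge theoretic input is the decomposition of $H^1$. The same method gives the corresponding theorem for abelian schemes. A further application of the maximum principle removes the monodromy hypothesis for Kodaira fibrations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck's section conjecture predicts that the rational points of a projective hyperbolic curve over a number field correspond to the conjugacy classes of splittings of its fundamental exact sequence. In \cite{Xu24}, Xu studies a version over $\C$ in which a family of curves plays the role of the curve, and topological fundamental groups replace \'etale ones. The purpose of this paper is to simplify the proof of the injectivity theorem obtained there. The families in question are the following.

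\begin{definition}
Let $X$ be a smooth projective surface and $B$ a smooth projective curve, both connected. A smooth morphism $f\colon X\to B$ with connected fibers is a \textit{Kodaira fibration} if its fibers $X_b$ are not all isomorphic.
\end{definition}

\textbf{The topological section question}. Fix $b\in B$ and a base point in $X_b$. An algebraic section $s$ of $f$, together with a path in $X_b$ from the base point to $s(b)$, splits the sequence
\begin{equation}\label{SES}
1\to \pi_1(X_b)\to \pi_1(X)\to \pi_1(B)\to 1.
\end{equation}
Changing the path conjugates the splitting by an element of $\pi_1(X_b)$. This defines
\[
\sectop\colon\{\text{algebraic sections of }f\}\to\{\text{splittings of (\ref{SES})}\}/\pi_1(X_b).
\]

\begin{question}
Does $\sectop(s)$ determine $s$?
\end{question}

We say that the monodromy \textit{has no invariants} if $H^1(X_b,\Z)^{\pi_1(B)}=0$. Since invariants are cut out by linear equations with integer coefficients, it is equivalent to ask that $H^1(X_b,\R)^{\pi_1(B)}=0$. The main theorem is the following.

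\begin{theorem}[Xu; see Section \ref{subsection:main}]\label{thm:main}
The map $\sectop$ is injective for every Kodaira fibration whose monodromy has no invariants.
\end{theorem}

Xu's proof passes to the family of Jacobians. It identifies the abelianized section map with a connecting homomorphism in sheaf cohomology, and then controls the kernel with Simpson's polystability theorem for Higgs bundles. We use none of these steps. Two sections with conjugate splittings are homotopic, so their difference is a topologically trivial line bundle on $X$. Such a bundle comes from a class in $H^1(X,\R)$, which by hypothesis vanishes on the fibers. The two sections therefore cut out linearly equivalent points on each fiber, and these points must coincide.

The same reasoning recovers Xu's theorem on the section map $\secab$ of an abelian scheme, which is defined just as $\sectop$ is.

\begin{theorem}[Xu; see Section \ref{section:abelian}]\label{thm:abelian}
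For an abelian scheme $p\colon\mc A\to B$ over a smooth projective curve, $\secab$ is injective exactly when $H^1(\mc A_b,\Z)^{\pi_1(B)}=0$.
\end{theorem}

The hypothesis of Theorem \ref{thm:main} excludes Kodaira's original examples \cite{Kod67}, whose fibers all cover one fixed curve of positive genus. Our line bundle handles these as well.

\begin{theorem}[see Section \ref{section:general}]\label{thm:general}
Distinct algebraic sections of a Kodaira fibration have distinct classes in $H_2(X,\Z)$. Consequently, $\sectop$ is injective for all Kodaira fibrations.
\end{theorem}

\textbf{Earlier work}. The closest precedent for our proof of Theorem \ref{thm:main} is the Shioda--Tate description of the N\'eron--Severi group of a fibered surface \cite{Shi99}. It involves the identification of $\Pic^0(X)/\Pic^0(B)$ with the fixed part of the Jacobian, and Lemma \ref{lemma:flat} below is an easy, classical piece of that picture. Our point is that this piece already suffices, with no need to introduce the Jacobian or its fixed part.

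For abelian schemes, lifting a section to the Lie algebra is a standard step; see \cite[Section 2]{Fak03}. One can then finish by playing infinite divisibility against the Mordell--Weil theorem over function fields, as is recalled for the Legendre family in \cite[Section 1.2]{Tro24}. See also \cite{AF26} for injectivity modulo torsion in terms of numerical classes. We need no finite generation theorem.

The statement of Theorem \ref{thm:general} also follows from Arakelov's theorem that a section of a non-isotrivial family has negative self-intersection \cite{Ara71}, and it is related to the rigidity theorem of Imayoshi and Shiga \cite{IS88}. What we offer is a direct proof that uses neither positivity on moduli spaces nor Teichm\"uller theory. Two of its ideas appear in Grushevsky and Krichever's proof of Diaz's theorem \cite{GK09}: applying the maximum principle to the critical values of an abelian integral of the third kind, and using that integral as a coordinate on the fibers.

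The results of \cite{Xu24} on surjectivity and on variations of mixed Hodge structure are separate from the theorems above, and we do not treat them. Section \ref{section:injectivity} contains the entire proof of Theorem \ref{thm:main}. We work in the analytic topology, and use GAGA to identify algebraic and holomorphic objects on projective varieties.

\section{Flat line bundles and injectivity}\label{section:injectivity}

In this section we prove Theorem \ref{thm:main}. We use two textbook facts.
\begin{enumerate}
\item[(A)] Two maps from a connected CW complex to a $K(\pi,1)$-space are homotopic if they induce conjugate homomorphisms on fundamental groups \cite[Prop.~1B.9]{Hat02}.
\item[(B)] For a smooth projective variety $Y$, the map $H^1(Y,\R)\to H^1(Y,\mc O_Y)$ induced by $\R\subset\mc O_Y$ is onto. Indeed, it is the projection to $H^{0,1}$ in the Hodge decomposition \cite[Cor.~3.2.12, Lemma 3.3.1]{Huy05}, so $\beta\in H^{0,1}$ is the image of $\beta+\bar\beta$.
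\end{enumerate}

\subsection{Topologically trivial line bundles}
For $\alpha\in H^1(Y,\R)$, let $L_\alpha\in H^1(Y,\mc O_Y^*)$ be its image under the map of sheaves $\R\to\mc O_Y^*$, $a\mapsto e^{2\pi i a}$. This construction commutes with restriction to subvarieties.

\begin{lemma}\label{lemma:flat}
Let $Y$ be a smooth projective variety and $L$ a line bundle with $c_1(L)=0$ in $H^2(Y,\Z)$. Then $L\cong L_\alpha$ for some $\alpha\in H^1(Y,\R)$. If $Y\to B$ is a smooth family with $H^1(Y_b,\R)^{\pi_1(B)}=0$, then $L$ is trivial on every fiber.
\end{lemma}

\begin{proof}
By the exponential sequence, $L$ comes from $H^1(Y,\mc O_Y)$. By (B), it comes from a class $\alpha\in H^1(Y,\R)$. The restriction of a global class to a fiber is monodromy invariant. So in the second assertion $\alpha|_{Y_b}=0$, and $L_\alpha|_{Y_b}$ is trivial.
\end{proof}

\subsection{Kodaira fibrations and injectivity}\label{subsection:main}

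\begin{proof}[Proof of Theorem \ref{thm:main}]
The fibers have positive genus, since they are not all isomorphic. So does $B$, since over $\mathbb P^1$ every class would be invariant. Hence $X$ is a $K(\pi,1)$-space.

Let $s_1,s_2$ be algebraic sections with conjugate splittings, and put $S_i=s_i(B)$. By (A) the two sections are homotopic, so $[S_1]=[S_2]$ in $H_2(X,\Z)$. By Poincar\'e duality, $L=\mc O_X(S_1-S_2)$ has $c_1(L)=0$. Lemma \ref{lemma:flat} shows that
\[
L|_{X_b}=\mc O_{X_b}\big(s_1(b)-s_2(b)\big)
\]
is trivial for every $b\in B$. A curve of positive genus has no meromorphic function with just one simple pole, so $s_1(b)=s_2(b)$ for every $b$.
\end{proof}

\section{Abelian schemes and injectivity}\label{section:abelian}

In this section we apply Lemma \ref{lemma:flat} to an abelian scheme $p\colon \mc A\to B$. An abelian scheme over a smooth curve is projective \cite[Th\'eor\`eme XI.1.4]{Ray70}, so we may fix an ample line bundle $M$ on $\mc A$. Write $M_b$ for its restriction to $\mc A_b$, and $\tau_a$ for translation by $a\in\mc A_b$. Ampleness implies that the group
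\[
K(M_b)=\{a\in\mc A_b:\tau_a^*M_b\cong M_b\}
\]
is finite \cite[\S6, Application 1]{Mum70}.

The fiberwise exponential $\exp\colon\Lie(\mc A/B)\to\mc A$ is a holomorphic covering map. As a vector bundle retracts onto its zero section, this covering corresponds to the subgroup $0_*\pi_1(B)\subset\pi_1(\mc A)$.

\subsection{Proof of Theorem \ref{thm:abelian}}
Suppose that there are no invariants and that $\secab(s_1)=\secab(s_2)$. Translating by $-s_2$, we find that $s=s_1-s_2$ and the zero section give conjugate splittings. By the lifting criterion for coverings, $s=\exp(v)$ for a holomorphic section $v$ of $\Lie(\mc A/B)$.

For $t\in[0,1]$, let $T_t$ be the automorphism of $\mc A$ given by translation by $\exp(tv)$. It is homotopic to the identity, so $c_1(T_t^*M\otimes M^{-1})=0$. By Lemma \ref{lemma:flat}, this bundle is trivial on each fiber. Thus the path $t\mapsto\exp(tv(b))$ lies in the finite set $K(M_b)$ and is constant. Its endpoints are $0$ and $s(b)$, so $s=0$.

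Conversely, suppose that $H^1(\mc A_b,\Z)$ has a nonzero invariant. The class $c_1(M_b)$ is a nondegenerate invariant pairing on $H_1(\mc A_b,\Z)$, so this lattice has a nonzero invariant too. That invariant extends to a holomorphic section $\lambda$ of $\Lie(\mc A/B)$ lying in the kernel of $\exp$. The algebraic sections $\exp(t\lambda)$, for $t\in[0,1]$, form a homotopy through sections, so they have the same image under $\secab$. They are nonzero for small $t>0$, and hence $\secab$ is not injective. \qed

\begin{corollary}
The family of Jacobians of a Kodaira fibration has injective section map exactly when the monodromy of the fibration has no invariants.
\end{corollary}

\begin{proof}
A family of curves and its family of Jacobians have isomorphic local systems of first cohomology groups.
\end{proof}

\section{Removing the monodromy hypothesis}\label{section:general}

In this section we prove Theorem \ref{thm:general}. The bundle $L_\alpha$ has local frames, which we call \textit{flat}, whose transition functions are constants of absolute value one. We will use the following observation twice.
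\begin{enumerate}
\item[(C)] On a compact connected Riemann surface, a holomorphic section of such a bundle is locally constant in flat frames.
\end{enumerate}
Indeed, its absolute value is a well-defined function and attains a maximum, so the maximum principle and the identity theorem apply.

\subsection{Homologous sections and isotriviality}

\begin{proposition}\label{prop:isotrivial}
Let $f\colon X\to B$ be a smooth projective family of connected curves of positive genus over a smooth projective curve. If two distinct sections $s_1,s_2$ have the same class in $H_2(X,\Z)$, then all fibers of $f$ are isomorphic.
\end{proposition}

\begin{proof}
Put $S_i=s_i(B)$. By Lemma \ref{lemma:flat}, $L=\mc O_X(S_1-S_2)$ is isomorphic to some $L_\alpha$. Let $\sigma$ be a meromorphic section of $L$ with divisor $S_1-S_2$. Using flat frames, we regard $\sigma$ locally as a function, defined up to a constant of absolute value one. We use local coordinates $(t,z)$ on $X$ with $t$ pulled back from $B$, and write $\sigma_t,\sigma_z$ for the partial derivatives.

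\textit{Step 1: the sections are disjoint.} If $s_1(b)=s_2(b)$, then $L|_{X_b}$ has a nowhere vanishing holomorphic section. By (C), the holonomy of $L_\alpha$ on $X_b$ is trivial, which means that $\alpha|_{X_b}$ is an integral class. By parallel transport, $\alpha$ is integral on every fiber, so $L$ is trivial on every fiber. As in Section \ref{subsection:main}, this forces $s_1=s_2$, contrary to assumption.

\textit{Step 2: the critical values of $\sigma$ are constant.} Let $Z\subset X\setminus(S_1\cup S_2)$ be the locus $\sigma_z=0$; it does not depend on the frame or the coordinates. By Step 1, we may take $z=\sigma$ near any point of $S_1$, and $z=1/\sigma$ near any point of $S_2$. Hence $Z$ avoids a neighbourhood of $S_1\cup S_2$. It is therefore a finite union of compact irreducible curves, none of which is a fiber. Applying (C) to the normalization of a component $C$, we see that $\sigma$ is locally constant on the smooth locus of $C$.

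\textit{Step 3: the level sets of $\sigma$ trivialize the family.} Over a coordinate disc $\Delta\subset B$, there is a unique meromorphic vector field on $f^{-1}(\Delta)$ that lifts $\partial_t$ and annihilates $\sigma$, namely
\[
\xi=\partial_t-\frac{\sigma_t}{\sigma_z}\,\partial_z.
\]
In the coordinates of Step 2 near $S_1\cup S_2$ we have $\xi=\partial_t$, so the poles of $\xi$ lie in $Z$. Near a general point of a component $C$ of $Z$, choose $z$ so that $C=\{z=0\}$. By Step 2 we can write $\sigma=c+z^ku$, with $c$ constant, $k\geq1$, and $u$ holomorphic and not identically zero on $C$. Then
\[
\frac{\sigma_t}{\sigma_z}=\frac{z\,u_t}{k\,u+z\,u_z},
\]
which is holomorphic at the points of $C$ where $u\neq0$. So the polar set of $\xi$ contains no curve. Since a nonempty polar set has pure codimension one, $\xi$ is holomorphic. As $f$ is proper, the flow of $\xi$ identifies nearby fibers biholomorphically. The proposition follows because $B$ is connected.
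\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
The first assertion is immediate from Proposition \ref{prop:isotrivial}. For the second, the base and the fibers of any Kodaira fibration have genus at least two \cite[Theorem 1.1]{Kas68}, so $X$ is a $K(\pi,1)$-space. By (A), sections with conjugate splittings are homotopic. They are therefore homologous, and hence equal. \qed

\end{document}
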